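\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}_q}

\title{A short proof of the ubiquity of simplices in vector spaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Hart and Iosevich that large subsets of
$\F^d$ contain isometric copies of all $k$-simplices. For $k\ge2$, Chebyshev's
inequality and a dilation symmetry replace the Fourier analysis and the
Kloosterman sums of the earlier proofs.
\end{abstract}

\tableofcontents

\section{Introduction}

Size alone can force a set to contain a prescribed shape. Furstenberg,
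Katznelson and Weiss (\cite{FKW}) found all large distances in planar sets of
positive upper density, and Bourgain (\cite{B}) extended this from distances to
simplices. Over a finite field $\F$ of odd order, the density may even be a
negative power of $q$. This was shown for distances by Iosevich and Rudnev
(\cite{IR}) and for simplices by Hart and Iosevich (\cite{HI}). Our purpose is
to give a simpler proof of the latter result.

\begin{definition}
For $x\in\F^d$ put $\|x\|=x_1^2+\dots+x_d^2$. A \emph{$k$-simplex} consists of
$k+1$ affinely independent points $v_0,\dots,v_k\in\F^d$. Its \emph{side
lengths} are the elements $\|v_i-v_j\|$, $i<j$, of $\F$.
\end{definition}

\begin{definition}
An \emph{isometric copy} of a simplex is its image under a map $x\mapsto Ox+b$,
where $b\in\F^d$ and $O^tO=I$.
\end{definition}

\begin{theorem}\label{main}
Let $d>\binom{k+1}{2}$, and let $E\subset\F^d$ satisfy
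$|E|\ge 32\,q^{\frac{k}{k+1}d}q^{\frac k2}$. If $k\ge2$, then $E$ contains an
isometric copy of every $k$-simplex. If $k=1$, then $E$ contains an isometric
copy of every $1$-simplex of non-zero length.
\end{theorem}

This is the main theorem of \cite{HI}, with an absolute constant. In that paper
the side lengths lie in $\F^*$ for every $k$ (see \cite[Theorem 3.1]{HI}), a
convention that we keep only for $k=1$. Segments of length zero are covered too,
in Section \ref{null}, unless $d\equiv2$ and $q\equiv3\pmod4$. In that case,
which the proof in \cite{HI} does not treat either, we obtain only the threshold
$q^{d/2+1}$.

Hart and Iosevich count simplices using the Fourier transform on $(\F^d)^k$.
Vinh (\cite{V}) lowered the threshold to $C_kq^{\frac{d-1}2+k}$, for non-zero
side lengths, using the eigenvalues of distance graphs. Iosevich and Parshall
(\cite{IP}) reached the same exponent by deleting one edge at a time. These two
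are the simplest earlier proofs that we know. Parshall (\cite{P}) treated lower
dimensions and degenerate Gram matrices by a finer Fourier analysis. All four
papers rely, for every $k$, on Weil's bound (\cite{W}) for Kloosterman sums. For
recent work on the different problem of finding a positive proportion of all
simplices, see \cite{PSX}.

Our proof for $k\ge2$ uses no characters or eigenvalues, and it still gives
Vinh's exponent. We pick the vertices one at a time. By Chebyshev's inequality,
the spheres about most centers divide a given set fairly evenly, so many
candidates for the later vertices survive each choice. This alone loses a factor
$\sqrt q$ against Weil's bound, and would miss Theorem \ref{main} for triangles
in dimensions $4$ and $5$. The key observation is that, once the first vertex is
fixed, all candidate sets lie on spheres about it. The set of bad centers is
then invariant under dilations about that vertex, and this restores the lost
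factor.

The ingredients are known. The variance computation is that of the point-sphere
incidence bound of Cilleruelo, Iosevich, Lund, Roche-Newton and Rudnev
(\cite{CILRR}) and of Phuong, Pham and Vinh (\cite{PPV}), in the form given by
Koh, Lund, Xu and Yoo (\cite{KLXY}). Hart, Iosevich, Koh and Rudnev
(\cite{HIKR}) studied distances on a sphere by passing to dot products and
noting that a line through the center meets the sphere at most twice. Greedy
embedding with candidate sets is standard in graph theory (\cite{KS}). What
appears to be new is that together they remove exponential sums from the simplex
problem.

The case $k=1$ is the earlier distance theorem of \cite{IR}. We include its
short standard proof in Section \ref{segments}. That proof does use Weil's
bound, and the case $k\ge2$ does not depend on it.

\section{Preliminaries and Definitions}

Throughout, $q$ is odd and $x\cdot y=x_1y_1+\dots+x_dy_d$. For $y\in\F^d$ and
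$t\in\F$, the sphere with center $y$ and radius $t$ is
$$S(y,t)=\{x\in\F^d:\|x-y\|=t\}.$$
The $q$ spheres with a given center partition $\F^d$, so on average they contain
$|A|/q$ points of a set $A$.

\begin{definition}
A point $y\in\F^d$ is \emph{good} for a set $A\subset\F^d$ if
$$|A\cap S(y,t)|\ge\frac{|A|}{2q}\qquad\text{for every }t\in\F.$$
Otherwise $y$ is \emph{bad} for $A$.
\end{definition}

We shall use one textbook theorem of linear algebra to pass from distances to
isometries (\cite[Chapter IV, Theorem 3]{Se}).

\begin{theorem}[Witt]\label{witt}
Let $U$ be any subspace of $\F^d$. Every injective linear map $U\to\F^d$ that
preserves dot products extends to an orthogonal transformation of $\F^d$.
\end{theorem}

\section{Proof of the main result}

We prove the following statement about distances.

\begin{theorem}\label{distances}
Let $k\ge1$, and let $t_{ij}\in\F$, $0\le i<j\le k$, be not all zero. If
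$E\subset\F^d$ and
$$|E|\ge 2^{k+2}q^{\frac{d-1}{2}+k},$$
then there are affinely independent $x_0,\dots,x_k\in E$ with
$\|x_i-x_j\|=t_{ij}$ for all $i<j$.
\end{theorem}

As in \cite{HI}, matching the distances is enough.

\begin{lemma}\label{congruent}
Two $k$-simplices whose corresponding side lengths are equal are isometric
copies of each other.
\end{lemma}

To deduce Theorem \ref{main}, write its exponent as
\begin{equation}\label{slack}
\frac{kd}{k+1}+\frac k2=\frac{d-1}2+k+\sigma,\qquad
\sigma=\frac{(k-1)(d-k-1)}{2(k+1)}\ge\frac{(k-1)(k-2)}4,
\end{equation}
where the inequality uses $d>\binom{k+1}2$. Thus $\sigma\ge\max(0,k-3)$ and
$32q^\sigma\ge2^{k+2}$. Theorem \ref{distances} and Lemma \ref{congruent}
therefore give a copy in $E$ of every simplex with at least one non-zero side
length. The remaining simplices are found by pigeonholing in Section \ref{null}.

\subsection{Proof of Theorem \ref{distances} for $k\ge2$}

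The only estimate needed says that bad points are rare. It is proved in Section
\ref{badsection}.

\begin{lemma}\label{bad}
Let $A\subset\F^d$ be non-empty.
\begin{enumerate}
\item[(i)] At most $4q^{d+2}/|A|$ points of $\F^d$ are bad for $A$.
\item[(ii)] If $A$ lies on a sphere with center $z$, and $r\ne0$, then at most
$12q^{d+1}/|A|$ points of $S(z,r)$ are bad for $A$.
\end{enumerate}
\end{lemma}

Since $k\ge2$, we may relabel the vertices so that $t_{0,k-1}\ne0$. For
$0\le i\le k$ put
$$n_i=\frac{|E|}{(2q)^i}\ \ge\ 4(2q)^{k-i}q^{\frac{d-1}2}.$$
We choose $x_0,\dots,x_k$ in order. When $x_0,\dots,x_{i-1}$ have been chosen,
the candidates for $x_j$, $j\ge i$, form the set
$$A_j=\{x\in E:\|x-x_l\|=t_{lj}\text{ for all }l<i\}.$$
We maintain the condition that $|A_j|\ge n_i$ for all $j\ge i$. It holds for
$i=0$, when every $A_j$ is $E$.

It suffices to find $x_i\in A_i$ that is good for each of $A_{i+1},\dots,A_k$
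and lies outside the affine span of the earlier points. Indeed, the next
candidate sets $A_j\cap S(x_i,t_{ij})$ then have at least $n_i/(2q)=n_{i+1}$
elements.

The requirement of being good excludes at most $n_i/4$ points of $A_i$:
\begin{itemize}
\item If $i\le k-2$, Lemma \ref{bad}(i) bounds their number by
$4(k-i)q^{d+2}/n_i$. This is at most $n_i/4$ because
$n_i^2\ge16\cdot4^{k-i}q^{d+3}$.
\item If $i=k-1$, then $x_0$ has been chosen, $A_k\subset S(x_0,t_{0k})$ and
$A_{k-1}\subset S(x_0,t_{0,k-1})$. Lemma \ref{bad}(ii) bounds their number by
$12q^{d+1}/n_i$. This is at most $n_i/4$ because $n_i^2\ge64q^{d+1}$.
\item If $i=k$, the requirement is empty.
\end{itemize}
The affine span of the earlier points has at most $q^{k-1}$ elements. Since
$|E|\le q^d$, the hypothesis forces $k-1\le\frac{d-1}2$, and so
$q^{k-1}\le n_i/4$. At least $n_i/2>0$ choices of $x_i$ remain. \qed

\medskip

Multiplying the numbers of choices shows that there are at least
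$2^{-\binom{k+2}2}|E|^{k+1}q^{-\binom{k+1}2}$ such tuples. This is the order of
magnitude in the asymptotic count of \cite{HI}, which we do not need and do not
reprove.

\subsection{Simplices with all side lengths zero}\label{null}

These simplices lie outside the argument of \cite{HI}, but they are easy to
find. By the classification of quadratic forms over $\F$
(\cite[Chapter IV, \S1.7]{Se}; see also \cite[\S1.1]{KLXY}), the form
$\|\cdot\|$ vanishes on a subspace $W$ of dimension
$$m=\begin{cases} d/2-1&\text{if }d\equiv2\text{ and }q\equiv3\pmod4,\\
\lfloor d/2\rfloor&\text{otherwise.}\end{cases}$$
If $|E|>q^{d-m+k-1}$, some coset of $W$ contains more than $q^{k-1}$ points of
$E$. Some $k+1$ of them are affinely independent, and all their distances are
zero, so Lemma \ref{congruent} applies.

When $m=\lfloor d/2\rfloor$ we have $d-m+k-1\le\frac{d-1}2+k$, so by
\eqref{slack} the hypothesis of Theorem \ref{main} suffices for every $k\ge1$.
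When $m=d/2-1$ it suffices provided $\sigma\ge\frac12$. For $k\ge3$ this follows
from \eqref{slack}. For $k=2$, the conditions $d>3$ and $d\equiv2\pmod4$ give
$\sigma=\frac{d-3}6\ge\frac12$.

\section{Proof of Lemma \ref{congruent}}

Let the simplices be $v_0,\dots,v_k$ and $x_0,\dots,x_k$, translated so that
$v_0=x_0=0$. Both $v_1,\dots,v_k$ and $x_1,\dots,x_k$ are linearly independent,
so $v_i\mapsto x_i$ defines an injective linear map on the span of the $v_i$. It
preserves dot products because $2u\cdot v=\|u\|+\|v\|-\|u-v\|$. Now apply
Theorem \ref{witt}. \qed

\section{Counting bad points: proof of Lemma \ref{bad}}\label{badsection}

(i) Choose $(y,t)\in\F^d\times\F$ uniformly at random. A given point lies on
$S(y,t)$ with probability $1/q$. Two distinct points $x,x'$ both lie on it with
probability $1/q^2$, since $y$ must belong to the hyperplane
$2(x-x')\cdot y=\|x\|-\|x'\|$, and then $t$ is determined. The events
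$x\in S(y,t)$ are thus pairwise independent, so $N=|A\cap S(y,t)|$ has mean
$\mu=|A|/q$ and variance at most $\mu$. By Chebyshev's inequality,
$$\mathbb P\left(N<\frac\mu2\right)\le\frac4\mu=\frac{4q}{|A|}.$$
Hence $N<\mu/2$ for at most $4q^{d+2}/|A|$ pairs $(y,t)$. Every bad $y$ occurs
in such a pair.

\medskip

(ii) Translate so that $z=0$, and let $\|x\|=\rho$ on $A$. For $x\in A$,
$$\|x-y\|=\rho+\|y\|-2x\cdot y.$$
So $y$ is bad exactly when one of the sets $\{x\in A:x\cdot y=c\}$, $c\in\F$,
has fewer than $|A|/(2q)$ elements. Replacing $y$ by $\lambda y$, $\lambda\ne0$,
only permutes these sets. Thus, if $y\in S(0,r)$ is bad, all its $q-1$ non-zero
multiples are bad. As $r\ne0$, only two of them, $\pm y$, lie on $S(0,r)$.
Therefore $b$ bad points on $S(0,r)$ give rise to at least $b(q-1)/2\ge bq/3$
bad points in $\F^d$, and (i) yields $b\le12q^{d+1}/|A|$. \qed

\medskip

This completes the proof of Theorem \ref{main} for all $k\ge2$.

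\section{Segments: proof of Theorem \ref{distances} for $k=1$}\label{segments}

The following is a condensed form of the computation in \cite{IR}. Let $\chi$ be
a non-trivial additive character and $\eta$ the quadratic character of $\F$. We
use two classical facts, valid for $s,b\in\F^*$, $a\in\F$ and $z\in\F^d$:
$$\sum_{\xi\in\F^d}\chi(s\|\xi\|+\xi\cdot z)
=G^d\eta(s)^d\chi\left(-\frac{\|z\|}{4s}\right),\qquad
\Big|\sum_{u\ne0}\eta(u)^d\chi\left(au+\frac bu\right)\Big|\le2\sqrt q.$$
The first is the evaluation of Gauss sums, where $G=\sum_c\chi(c^2)$ has modulus
$\sqrt q$ (\cite[Theorems 5.15 and 5.33]{LN}). The second is Weil's bound
(\cite{W}); for $a=0$ the sum is $-1$ or a Gauss sum.

Suppose that the distance $t\ne0$ does not occur in $E$. Put
$F(\xi)=|\sum_{x\in E}\chi(\xi\cdot x)|^2$, so that $\sum_\xi F(\xi)=q^d|E|$.
Expanding $F$ and using the first fact,
$$\sum_\xi F(\xi)\sum_{s\ne0}\eta(s)^d\chi\left(s\|\xi\|+\frac t{4s}\right)
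=G^d\sum_{x,y\in E}\sum_{s\ne0}\chi\left(\frac{t-\|x-y\|}{4s}\right)
=-G^d|E|^2.$$
By the second fact, the left side has modulus at most $2q^{d+\frac12}|E|$. Hence
$|E|\le2q^{\frac{d+1}2}$, contrary to the hypothesis. So two points of $E$ are
at distance $t$, and they are distinct because $t\neq0$. \qed

\medskip

For odd $d$, Kloosterman sums can be avoided here as well (\cite{KLXY}). For
even $d$ this seems hard. If $d=2$ and $q=p\equiv1\pmod4$ is prime, then
$\|x\|=uv$ in suitable coordinates. Taking $E$ to be a box shows that every
congruence $uv\equiv t\pmod p$ has a solution with $|u|,|v|=O(p^{3/4})$. We know
no proof of even this consequence without Weil's bound; see \cite{Sh} for
background.

\end{document}
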